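# Thermal width of moving heavy quarkonia at arbitrary magnetic field from holography

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the worldsheet-fluctuation width of a moving heavy quarkonium in the fully backreacted magnetic brane. No expansion in the field $B$ is made, and all results are analytic. For a dipole aligned with its velocity, moving along or across the field, the imaginary potential vanishes for $v^2\ge 2/3$ at every $B$ and temperature $T$. For a dipole normal to its velocity, the large-rapidity width falls as $\gamma^{-7}\ln^3\gamma$ for motion along the field, and it is exactly zero above a finite rapidity for any other direction of motion. In strong fields the width of a dipole lying along the field saturates, whereas that of a transverse dipole moving along the field behaves as $\gamma^2T^2B^{-2}\ln(B/\gamma^2T^2)$. Slow motion across the field produces a width even at $T=0$. The coefficients of these laws are derived. They show that the dependences on field, rapidity and orientation found at weak field all change outside that regime.

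## I. INTRODUCTION

Heavy quarkonia probe the quark-gluon plasma through color screening [1] and through the imaginary part of their potential [2]. Noncentral collisions at RHIC and the LHC also create large magnetic fields [3], so the thermal width depends on temperature, field and velocity together.

At strong coupling, Noronha and Dumitru obtained $\mathrm{Im}V_{Q\bar Q}$ from fluctuations near the tip of the dual string [4]. The method was extended to general metrics in [5,6] and to moving pairs in [7,8]. At $B=0$, Ref. [8] found the bound $v^2<2/3$ for a dipole aligned with the wind, and Ref. [7] observed that the window in which the method applies narrows with rapidity. In the magnetic brane of D'Hoker and Kraus [9], the real [10] and imaginary [11] potentials of a pair at rest were computed numerically.

The closest work is that of Feng, Zhao and Chen [12], who computed the $\Upsilon(1S)$ width of a moving pair numerically in a metric truncated at order $B^2$. They reported three trends: the width grows with $B$, it decreases with rapidity, and it is larger in their parallel configuration than in their perpendicular one.

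Here we use the same prescription in the exact geometry. We obtain a velocity bound valid for all fields, together with the strong-field and large-rapidity laws for the width. To our knowledge these results are new, apart from the $B=0$ case of the bound.

Section II derives the properties of the background that we need and defines the width. Sections III and IV treat motion along and across the field. Section V compares the two cases, and Sec. VI concludes.

## II. THE SETUP

### A. The background

The bulk Lagrangian is $(\mathcal R+12-F^2)/16\pi G_5$, with unit AdS radius and $F=B\,dx_1\wedge dx_2$. The physical field is $\sqrt3B$. The metric is

$$ds^2=-U\,dt^2+\frac{dr^2}{U}+X(dx_1^2+dx_2^2)+Z\,dx_3^2, \tag{1}$$

with $U,X,Z\simeq r^2$ at the boundary. A prime on a function of $r$ denotes $d/dr$. A dot denotes $d/d\rho$, where $d\rho=dr/\sqrt U$ and $\rho=0$ at the horizon. Put

$$k_0=\frac{\dot U}{2U},\quad k_1=\frac{\dot X}{2X},\quad k_3=\frac{\dot Z}{2Z},\quad 2u=k_0+2k_1+k_3,\quad m=\frac{B^2}{X^2}.$$

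The Einstein equations are

$$\begin{gathered}\dot k_0+2uk_0=\dot k_3+2uk_3=4+\tfrac23m,\qquad \dot k_1+2uk_1=4-\tfrac43m,\\ k_0k_3+2k_1(k_0+k_3)+k_1^2=6-m .\end{gathered}\tag{2}$$

At a regular horizon $k_0=1/\rho+O(\rho)$ and $k_1,k_3=O(\rho)$. The magnetic branes are the solutions with $m(0)<3$ [9]. Define

$$\begin{gathered}s=\tfrac12(k_0+k_3),\quad w=k_0-k_3,\quad j=k_3-k_1,\quad h=k_0+k_1,\quad D=w+j,\\ \psi=X\sqrt{UZ},\qquad \Omega=u^2-\tfrac14w^2,\qquad g=4-\tfrac13m-\Omega .\end{gathered}$$

Equations (2) and $\dot m=-4k_1m$ then give

$$\begin{gathered}\dot\psi=2u\psi,\quad \psi w=2M=\text{const},\quad (\psi j)^{\cdot}=2m\psi,\quad (\psi k_1)^{\cdot}=\tfrac43(3-m)\psi,\\ \dot u=2g-\tfrac12w^2,\qquad \dot\Omega=4ug,\qquad (\psi^2g)^{\cdot}=\tfrac43k_1m\psi^2,\\ 2sk_1=2(1-\tfrac13m)+g,\qquad jD=m-3g .\end{gathered}\tag{3}$$

Evaluating $\psi w$ at the horizon gives $M=4\pi G_5T\mathcal S$, where $\mathcal S$ is the entropy density. At $B=0$, $M=(\pi T)^4$.

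Integrating (3) outward from the horizon, where $g=0$, shows that $k_1,w>0$ and $j,g\ge0$. Thus $m$ decreases and $\Omega$ increases, and

$$3<\Omega\le4,\quad 0\le g<1-\tfrac m3,\quad 1-\tfrac m3\le sk_1\le\tfrac32(1-\tfrac m3),\quad j^2\le jD\le m . \tag{4}$$

Also $u/2\le s\le u$. Write $f=U/Z=e^{-2\chi}$, so that $\chi=\int_\rho^\infty w\,d\rho$. Since $dw/d\chi=2u=\sqrt{4\Omega+w^2}$, we obtain

$$\begin{gathered}2\sqrt3\sinh\chi\le w\le4\sinh\chi,\qquad u\le2\cosh\chi,\qquad h=u+\tfrac w2\le2e^{\chi},\\ \tanh^2(\sqrt3\rho)\le f\le\tanh^2(2\rho).\end{gathered}\tag{5}$$

The near-boundary form follows from three consequences of (2): the equation for $\psi j$, the relation $f'=4M/(XZ^{3/2})$, and $2(\sqrt X)''/\sqrt X+(\sqrt Z)''/\sqrt Z=0$. After a shift of $r$,

$$X=r^2\Big[1+\frac{\Lambda}{3r^4}\Big],\quad Z=r^2\Big[1-\frac{2\Lambda}{3r^4}\Big],\quad 1-f=\frac{M}{r^4}\Big[1+\frac{8\Lambda+B^2}{24r^4}\Big]. \tag{6}$$

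Here $\Lambda=B^2\ln(r/\mu)$, and $\mu$ is an integration constant. Each bracket has an error $O(r^{-8}\ln^2r)$, and the expansions may be differentiated termwise.

### B. Strong fields

In this subsection we use units $B=\sqrt3$ and let $T\to0$. Put $X=e^{2x}$, so that $m=3e^{-4x}$ and $\dot x=k_1$. Put also

$$Y=\sqrt{XU}=Xe^{-\zeta},\qquad \zeta=\int_\rho^\infty D\,d\rho .$$

We write $A\asymp A'$ when $A/A'$ lies between positive constants independent of the small parameters.

**Near the horizon.** We have $2\pi T=\kappa\sqrt{X(0)}\exp(-\int_0^\infty j\,d\rho)$, where $\kappa=\lim_{\rho\to0}\sqrt f/\rho$ lies in $[\sqrt3,2]$ by (5). If $x(0)$ stays away from zero, (4) makes $m$ and $j$ decay at a uniform exponential rate, and $T$ stays away from zero. Hence $T\to0$ forces $x(0)\to0$.

By continuity in the horizon data, the solution then converges on bounded $\rho$ intervals to the solution with $m=3$, which is BTZ$\times\mathbb R^2$. The tail of the integral defining $\chi$ is controlled by (5). Therefore $f\to\tanh^2\sqrt3\rho$, $\kappa\to\sqrt3$, and

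$$2M=\frac{4\pi^2T^2X(0)}{\kappa}=\frac{4\pi^2T^2}{\sqrt3}\,[1+o(1)]. \tag{7}$$

**The intermediate region.** Let $x(\rho_1)=1$. On $1\le\rho\le\rho_1$,

$$x\asymp k_1\asymp Y^{\alpha},\qquad 0\le g\le4x,\qquad \alpha=\sqrt{19/3}-1\approx1.517 . \tag{8}$$

The exponent is the known one for the irrelevant deformation of AdS$_3\times\mathbb R^2$ [13], but we need the estimate uniformly in $T$.

By (4), $q=k_1/x\asymp1$ and $u=\sqrt3+O(x+w^2)$. So $x$ grows exponentially, and $\int_1^{\rho_1}(x+w)\,d\rho$ is uniformly bounded. From (2),

$$\dot q=-(q-\sqrt3\alpha)(q+\sqrt3\alpha+2\sqrt3)+O(x+w^2).$$

It follows that $\int_1^{\rho_1}|q-\sqrt3\alpha|\,d\rho$ is bounded. So is $\int_1^{\rho_1}|h-\sqrt3|\,d\rho$, and $h=\dot Y/Y$. Hence $\ln x-\alpha\ln Y$ varies by a bounded amount. Finally $Y(\rho_1)\asymp1$, because $D\le w+\sqrt m$ decays exponentially beyond $\rho_1$. This proves (8).

**The outer region.** As a function of $\rho-\rho_1$, any limit of $(u,k_1,x)$ is an orbit that leaves the fixed point $(\sqrt3,0,0)$. The eigenvalues there are $-4\sqrt3$, $-\sqrt3(2+\alpha)$ and $\sqrt3\alpha$. Only one is positive, so the limit is unique. It is the $T=0$ magnetic brane, on which $w=0$ and (4) and (8) continue to hold.

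### C. The string and the width

Let $v=\tanh\beta$ and $\gamma=\cosh\beta$. The velocity has components $v_\perp$ along $x_1$ and $v_\parallel$ along $x_3$. The dipole lies along a coordinate axis $x_e$, with metric coefficient $G=X$ or $Z$. In its rest frame the Nambu-Goto Lagrangian is $\sqrt{a+b\,(dr/dx_e)^2}$, where

$$b=\gamma^2\,\frac{U-v_\perp^2X-v_\parallel^2Z}{U},\qquad a=\begin{cases}GU&\text{axis aligned with }\vec v,\\ GU\,b&\text{axis normal to }\vec v.\end{cases} \tag{9}$$

The remaining spatial coordinates enter quadratically and can be held constant. In the aligned case we have kept the mixed component of the induced metric, as in [8]. It is absent from Eq. (13) of [12].

Set $y=\sqrt a$, and let $p=y(r_c)$ at the tip $r_c$. Define

$$R(y)=\sqrt b\,\frac{dr}{dy},\qquad \sigma=\frac{d\ln R}{d\ln y},\qquad \nu=1-\frac{2aa''}{a'^2}=\frac{d\ln(dr/dy)}{d\ln y}.$$

Substituting $y=p\sec\theta$ in $L=2p\int_{r_c}^\infty dr\sqrt{b/[a(a-p^2)]}$ gives

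$$L=2\int_0^{\pi/2}R(p\sec\theta)\,d\theta,\qquad \frac{dL}{dp}=2\int_p^\infty\frac{R\,\sigma\,dy}{y\sqrt{y^2-p^2}} . \tag{10}$$

The stable branch consists of the values of $p$ above the largest zero $p_*$ of $dL/dp$.

We use the fluctuation formula as derived in [5,7,8], with 't Hooft coupling $\lambda$:

$$\mathrm{Im}V_{Q\bar Q}=-\frac{\sqrt{\lambda b}}{2\sqrt2}\Big(\frac{a'}{2a''}-\frac a{a'}\Big)\Big|_{r_c}=-\frac{\sqrt\lambda}{4\sqrt2}\,\frac{pR\,\nu}{1-\nu}. \tag{11}$$

It applies when $b>0$ and $0<\nu<1$ at the tip, and gives no contribution otherwise. As in [5,12], the width of a $1S$ state of Bohr radius $a_0$ is the "conservative" integral over the stable branch, at fixed orientation:

$$\Gamma=\frac4{a_0^3}\int L^2e^{-2L/a_0}\,|\mathrm{Im}V_{Q\bar Q}|\,dL . \tag{12}$$

We write $\Gamma_{\rm al}$ and $\Gamma_{\rm n}$ for the aligned and normal cases.

At rest, $\Gamma>0$ for all $B$ and $T>0$. Indeed $\sigma=\nu$, and $\nu$ runs from $1$ at the horizon to $-1/2$ at the boundary. By (10), $dL/dp<0$ at and above the largest $p$ at which $\nu$ changes sign.

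## III. DIPOLE MOVING PARALLEL TO THE MAGNETIC FIELD

### A. Aligned axis: a velocity bound for all fields

**Result 1.** *For every $B$ and $T$, the imaginary potential (11) vanishes at all separations if $v^2\ge2/3$.*

Here $a=UZ$ and $b=\gamma^2(1-v^2/f)$. Equations (2) give

$$\nu=\frac{hD-2-\frac73m}{4s^2}. \tag{13}$$

A tip with $b>0$ has $f>v^2$, so it suffices to show that $\nu\le0$ whenever $f\ge2/3$. By (5), $hw\le4(1/f-1)$. It remains to bound $hj$, which vanishes at $B=0$.

Suppose first that $2/3\le f\le4/5$, so that $hw\le2$. The ratio $n=j/m$ vanishes at the horizon and obeys

$$\dot n=2-(w+2j)n\le2-wn .$$

Integrating, and using the lower bound on $w$ in (5),

$$n\le2e^{\chi}\int_\chi^\infty\frac{e^{-\chi'}d\chi'}{2\sqrt3\sinh\chi'}=\frac{|\ln(1-f)|}{\sqrt{3f}} .$$

Since $|\ln(1-f)|/f$ increases with $f$,

$$hj\le\frac{2m}{\sqrt3}\frac{|\ln(1-f)|}{f}\le\frac{5\ln5}{2\sqrt3}\,m\le\frac73m,$$

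where $5\ln5/(2\sqrt3)\approx2.323$. Thus $\nu\le0$.

Now suppose $f\ge4/5$, so that $hw\le1$ and $h^2\le5$. If $hD\le2$, then $\nu\le0$. Otherwise $jD\le m$ gives $hj\le h^2m/(hD)\le5m/2$. Then $hD\le1+\frac52m<2+\frac73m$, because $m<3$. This proves Result 1.

At $B=0$ one has $\nu>0$ exactly when $f<2/3$ [8], so no smaller constant bounds the support of (11) for all fields.

### B. Aligned axis: strong field

**Result 2.** *At fixed $T$, $a_0$ and $\beta$, the width $\Gamma_{\rm al}$ has a finite limit as $B\to\infty$. It is given by (12) with*

$$\pi TL=\xi\sqrt{\xi^2-1}\int_\xi^\infty\frac{\sqrt{t^2-\gamma^2}\,dt}{t(t^2-1)\sqrt{(t^2-\xi^2)(t^2+\xi^2-1)}},$$

$$|\mathrm{Im}V_{Q\bar Q}|=\frac{\pi\sqrt\lambda\,T}{6\sqrt2}\sqrt{\frac{\xi^2-\gamma^2}{\xi^2-1}}\;\frac{\xi^3(3-2\xi^2)}{(2\xi^2-1)(6\xi^2-1)},\qquad \gamma^2<\xi^2<\tfrac32 . \tag{14}$$

*The limit is positive at rest and zero for $v^2\ge1/3$.*

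Equations (14) are (10) and (11) evaluated in the BTZ metric, where $Z=\frac43\pi^2T^2\xi^2$ and $f=1-\xi^{-2}$. We must check that the outer region drops out and that the endpoint $p_*$ converges.

Since $R=\sqrt b/(2s\sqrt Z)$, Eqs. (4) and (5) give $R=O(y^{-1/2})$ and $\sigma=O(1)$ at large $\rho$, uniformly in $B$. Dominated convergence in (10) then gives the convergence of $L$ and $dL/dp$.

Next, (13) with $j\le\sqrt m$ makes $\nu$ uniformly negative when $f$ is near $1$, while $\sigma-\nu=O(1-f)$. So the region of large $\rho$ contains no zero of $dL/dp$ and contributes nothing to $\Gamma$.

In the BTZ metric,

$$\sigma=\frac{\xi^2(3-2\xi^2)}{(2\xi^2-1)^2}+\frac{(\gamma^2-1)\xi^2}{(\xi^2-\gamma^2)(2\xi^2-1)}$$

is strictly decreasing. With $\mathcal K(\tau)=(e^{2\tau}-1)^{-1/2}$, an integration by parts in (10) gives

$$\frac{p}{2R(p)}\frac{dL}{dp}=\int_0^\infty\Big[\frac{R(pe^\tau)}{R(p)}-1\Big]\,|\mathcal K'(\tau)|\,d\tau .$$

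By the standard log-concavity argument, the right side is strictly decreasing in $p$. It is positive at the lower end of the range and negative at large $p$. So $dL/dp$ has a single zero, at which it changes sign, and $p_*$ converges to that zero. This proves Result 2.

### C. Normal axis: large rapidity

Let $J_0=\int_1^\infty dt\,t^{-2}(t^4-1)^{-1/2}\approx0.599$.

**Result 3.** *For every fixed $B\ge0$ and $T>0$, as $\gamma\to\infty$,*

$$\Gamma_{\rm n}=\frac{\sqrt\lambda}{\sqrt6\,a_0^3\sqrt M\,\gamma^7}\left[\frac{4J_0}{45}\Big(1+\frac{B^2\ln\gamma}{6M}\Big)\right]^3[1+o(1)]. \tag{15}$$

Put $P=GU$ and write $L=2\sqrt{a(r_c)}\,J(r_c)$, where

$$J(r_c)=\int_{r_c}^\infty \frac{dr}{\sqrt{P(r)\,[a(r)-a(r_c)]}} .$$

Differentiation gives the exact identity

$$\frac{d\ln L}{d\ln r_c}=\frac{ra''}{a'}\,\frac{\nu}{1-\nu}+\Delta,\qquad \Delta=r\,\partial_r\ln(a'J), \tag{16}$$

with the right side evaluated at $r_c$.

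The leading ultrarelativistic geometry [14] has $a=r^4-\text{const}$ and $P=r^4$. Then $a'J$ is constant and $\Delta=0$. The imaginary potential therefore switches on exactly where the stable branch ends, and the width is decided by subleading terms.

Write $a=r^4-\text{const}+\delta a$ and $P=r^4+\delta P$. To first order,

$$\Delta=r\partial_r\left[\frac{\delta a'(r)}{4r^3}-\Big\langle\frac{\delta P(rt)}{2r^4t^4}\Big\rangle-\Big\langle\frac{\delta a(rt)-\delta a(r)}{2r^4(t^4-1)}\Big\rangle\right]. \tag{17}$$

The average is over $t>1$ with weight $t^{-2}(t^4-1)^{-1/2}/J_0$. A beta integral gives $\langle t^{-4}\rangle=3/5$.

For motion along the field, $a=XZ[1-\gamma^2(1-f)]$. Let $r_0^4=3\gamma^2M$. For $r\gtrsim r_0$, Eq. (6) gives

$$a=r^4-\gamma^2M-\frac\Lambda3-\frac{\gamma^2MB^2}{24r^4},\qquad P=r^4-M-\frac\Lambda3,$$

with errors $O(r^{-4}\ln^2r)$. Since $r\,\delta a'=O(B^2)$, Eq. (17) becomes

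$$\Delta=-\frac{6}{5r^4}\Big[M+\frac\Lambda3+O(B^2)\Big]+O(r^{-8}\ln^2r).$$

This is negative for large $\gamma$, and $\Lambda(r_0)=\frac12B^2\ln\gamma+O(1)$.

To leading order $\nu=\frac12(r_0^4/r^4-1)$ and $ra''/a'=3$. By (16), the stable branch contributes over the window

$$0<\nu<\nu_m,\qquad \nu_m\simeq\frac{2}{15\gamma^2}\Big(1+\frac{B^2\ln\gamma}{6M}\Big).$$

Inside this window, to leading order,

$$b=\tfrac23,\qquad L=\frac{2\sqrt{2/3}\,J_0}{r_0},\qquad |\mathrm{Im}V_{Q\bar Q}|=\frac{\sqrt\lambda\,r_0\,\nu}{12\sqrt3},\qquad dL=\tfrac32L(\nu_m-\nu)\,d\nu .$$

Hence $\int|\mathrm{Im}V_{Q\bar Q}|\,dL\simeq\sqrt\lambda J_0\nu_m^3/(36\sqrt2)$. Multiplying by $4L^2/a_0^3$ gives (15), because $e^{-2L/a_0}\to1$.

As a check, expanding the exact $B=0$ separation, Eq. (24) of [7], reproduces $\nu_m=2/(15\gamma^2)$.

## IV. DIPOLE MOVING ACROSS THE MAGNETIC FIELD

### A. Aligned axis

Result 1 also holds when the velocity and the axis lie along $x_1$. Now $a=UX$ and $b=\gamma^2(1-v^2X/U)$. Equations (2) and $k_3\ge k_1$ give

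$$\nu=\frac{k_0^2-k_1k_3-2-\frac13m}{h^2}\le\frac{hD-2}{h^2}.$$

We have $U/X=e^{-2\zeta}$ with $\zeta=\int_\rho^\infty D\,d\rho\ge\chi$. Also

$$\frac{dD}{d\zeta}=2u-\frac{2m}{D}\le4\cosh\zeta,$$

so $D\le4\sinh\zeta$. Together with $h\le2e^\zeta$, this gives $hD\le4(X/U-1)$. Thus $\nu>0$ requires $U/X<2/3$, while $b>0$ requires $U/X>v^2$. The two conditions are incompatible for $v^2\ge2/3$.

### B. Normal axis: large rapidity

**Result 4.** *Fix $B>0$, $T\ge0$ and a direction of motion with $v_\perp\neq0$. Let the axis lie along $x_2$, or along $x_3$ if $v_\parallel=0$. Then $\Gamma_{\rm n}=0$ for all sufficiently large $\gamma$.*

From (9), $a=G[Z-\gamma^2(Z-U)-\gamma^2v_\perp^2(X-Z)]$. Equation (6) gives

$$a=r^4-\gamma^2(M+v_\perp^2\Lambda)+O(\ln r+\gamma^2r^{-4}\ln^2r),\qquad P=r^4+O(\ln r).$$

The logarithm is now multiplied by $\gamma^2$. Define $r_0$ as the large root of $r_0^4=3\gamma^2[M+v_\perp^2\Lambda(r_0)]$. Then

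$$\delta a\simeq-\gamma^2v_\perp^2B^2\ln(r/r_0)$$

is a perturbation of relative size $1/\ln\gamma$.

As before, $\nu\to\frac12(r_0^4/r^4-1)$ uniformly for $r\gtrsim r_0$, so the outermost zero of $\nu$ lies near $r_0$. At that zero, (16) and (17) give

$$\frac{d\ln L}{d\ln r_c}=\frac{\gamma^2v_\perp^2B^2}{r_0^4}\Big[1-2\Big\langle\frac{\ln t}{t^4-1}\Big\rangle+o(1)\Big]. \tag{18}$$

Since $\ln t\le(t^4-1)/4$, this is positive. The derivative tends to $-1$ at the boundary, so the stable branch ends before $\nu$ becomes positive. This proves Result 4.

### C. Normal axis: strong field

Take the axis along $x_2$. We allow $v_\perp=0$, so that motion along the field is included. Define

$$\varepsilon=\gamma^2\Big(v_\perp^2+\frac{4\pi^2T^2}{\sqrt3B}\Big),\qquad L_\infty=\frac{\pi}{3^{1/4}\sqrt B}.$$

**Result 5.** *As $\varepsilon\to0$, with $L_\infty/a_0$ bounded,*

$$\Gamma_{\rm n}=\frac{25-3\sqrt{57}}{48\sqrt6}\;\ell\,\sqrt\lambda\;\frac{L_\infty^2}{a_0^3}\,e^{-2L_\infty/a_0}\;\varepsilon\ln\frac1\varepsilon\;[1+o(1)]. \tag{19}$$

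*The constant $\ell$ is a finite positive number fixed by the $T=0$ brane through Eq. (22).*

Use units $B=\sqrt3$, and put $H=\dot y/y=h+\dot b/2b$. Then

$$R=\frac{e^{-x}}{H},\qquad \sigma=-\frac{k_1}{H}-\frac{\dot H}{H^2},\qquad \nu=\sigma-\frac{\dot b}{2bH}. \tag{20}$$

From (3) and (9) we also have

$$\dot h=2g-\tfrac12w^2-uw,\qquad 1-b=\gamma^2v_\parallel^2(e^{2\chi}-1)+\gamma^2v_\perp^2(X/U-1).$$

Set $\varepsilon_0=2M/\sqrt3$ and $\varepsilon_1=\gamma^2(v_\perp^2+v_\parallel^2\varepsilon_0)$. By (7), $\varepsilon_0+\varepsilon_1=\varepsilon[1+o(1)]$.

Consider first $\varepsilon^{2/5}\le Y\ll1$. Here $\varepsilon/Y^2\to0$, and (4) and (8) show that $u$, $h$ and $D$ tend to $\sqrt3$. Up to factors $1+o(1)$,

$$w=\frac{\sqrt3\varepsilon_0}{Y^2},\quad 2\chi=\frac{\varepsilon_0}{Y^2},\quad \frac XU=\frac1{Y^2},\quad (1-b,\ \dot b,\ \ddot b)=(1,\ 2\sqrt3,\ -12)\,\frac{\varepsilon_1}{Y^2},\quad y=Y .$$

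Substitution in (20) gives

$$\sigma=\frac{\varepsilon_0+2\varepsilon_1}{y^2}[1+o(1)]-\mathcal G,\qquad \nu=\frac{\varepsilon}{y^2}[1+o(1)]-\mathcal G,\qquad \mathcal G=\frac{k_1}{H}+\frac{2g}{H^2}. \tag{21}$$

By (8), $\mathcal G\asymp y^\alpha$ in this range.

For $y$ above any fixed positive value, $w$, $1-b$, $\dot b$ and $\ddot b$ are $O(\varepsilon)$. There both $\sigma$ and $\nu$ equal $-\mathcal G+O(\varepsilon)$. They are negative, because (4) bounds $\mathcal G$ away from zero.

Now insert (21) into (10). The product $R\mathcal G$ is $O(y^\alpha)$ at small $y$ and $O(y^{-1/2})$ at large $y$. Because $\alpha>1$, its contribution is uniformly integrable. As $p,\varepsilon\to0$ that contribution tends to $-\ell$, where

$$\ell=2\int_0^\infty R\,\mathcal G\,\frac{dy}{y^2}\bigg|_{T=0,\ v=0}\in(0,\infty). \tag{22}$$

For the other term we use $R\to1/\sqrt3$ and $\int_p^\infty y^{-3}(y^2-p^2)^{-1/2}dy=\pi/4p^3$. For $\varepsilon^{2/5}\le p\ll1$ we obtain

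$$\frac{dL}{dp}=-\ell+o(1)+\frac{\pi(\varepsilon_0+2\varepsilon_1)}{2\sqrt3\,p^3}[1+o(1)]. \tag{23}$$

The stable branch therefore ends at $p_*\asymp\varepsilon^{1/3}$. By (21), $\nu$ is positive below a constant multiple of $p_0=\varepsilon^{1/(2+\alpha)}$ and negative above another such multiple. Since $\alpha>1$, we have $p_*\ll p_0\ll1$.

Throughout this window $L\to\pi/\sqrt3=L_\infty$ and $\nu\ll1$. Moreover

$$\nu\le[1+o(1)]\frac{\varepsilon}{p^2},\qquad \Big|\frac{dL}{dp}\Big|\le\ell+o(1).$$

On $Np_*<p<p_0/N$, both bounds are attained up to relative errors that vanish as $N\to\infty$. Equation (11) then gives

$$\int|\mathrm{Im}V_{Q\bar Q}|\,dL=\frac{\sqrt\lambda\,\ell\,\varepsilon}{4\sqrt6}\,\ln\frac{p_0}{p_*}\,[1+o(1)].$$

Finally,

$$\frac{\ln(p_0/p_*)}{\ln(1/\varepsilon)}\to\frac13-\frac1{2+\alpha}=\frac{25-3\sqrt{57}}{48},$$

which proves (19).

The BTZ$\times\mathbb R^2$ geometry alone would not give this result. In it $\mathcal G=0$, and the term $-\ell$ that creates the stable branch is missing.

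## V. COMPARISON OF MOTION ALONG AND ACROSS THE MAGNETIC FIELD

The table collects the results. Both configurations of [12] are boosted along $x_3$, as its Eqs. (11) and (30) show. Its "parallel" and "perpendicular" cases therefore correspond to the first two rows.

| Motion | Axis | Strong field | High velocity, $B>0$ |
|---|---|---|---|
| along $B$ | aligned | independent of $B$, Eq. (14) | $0$ for $v^2\ge2/3$ |
| along $B$ | normal | $\gamma^2T^2B^{-2}\ln(B/\gamma^2T^2)$ | $\gamma^{-7}\ln^3\gamma$ |
| across $B$ | aligned | $0$ at fixed $v>0$ | $0$ for $v^2\ge2/3$ |
| across $B$ | normal | $v^2\ln(1/v)/B$ for axis $x_2$ and $T^2/B\ll v^2\ll1$ | $0$ above a finite $\gamma$ |

The strong-field entry in the third row follows from (21) at rest. That equation confines $\nu>0$ to a region where $U/X\to0$, whereas $b>0$ requires $U/X>v^2$.

**Dependence on the field.** The growth with $B$ reported in [12] does not persist. At fixed $T$ and $\beta$, the aligned width saturates and the normal width tends to zero.

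**Dependence on rapidity.** For motion along a strong field, (19) gives

$$\lim_{B\to\infty}\frac{\Gamma_{\rm n}(\beta)}{\Gamma_{\rm n}(0)}=\cosh^2\beta .$$

The width thus increases with rapidity, opposite to the weak-field trend. At any fixed field it eventually falls according to (15), so at strong field it is not monotonic in $\beta$.

**Dependence on orientation.** At rest, $\Gamma_{\rm n}/\Gamma_{\rm al}\to0$ as $B\to\infty$, in line with the ordering of [12]. At large rapidity the ordering is reversed for every $B$ and $T>0$, since then $\Gamma_{\rm n}>0=\Gamma_{\rm al}$.

**Zero temperature.** At $T=0$, motion along the field gives no width, by (13) and (20). Slow motion across the field gives a positive width. In (19) the velocity acts like a temperature, through the replacement

$$T^2\to T^2+\frac{\sqrt3\,Bv_\perp^2}{4\pi^2}.$$

Related zero-temperature effects are known for screening in an axion-deformed plasma [15] and for the ionization of charged quarkonium constituents [16]. Here the quarks feel the field only through the geometry.

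## VI. SUMMARY AND CONCLUSION

We have extended the holographic width of moving quarkonia from a truncated weak-field metric to the exact magnetic brane. The bound $v^2<2/3$ for aligned dipoles holds at every field strength. The large-rapidity behavior is given by Eq. (15) and Result 4, and the strong-field behavior by Eqs. (14) and (19).

These statements concern the width defined by (11) and (12), in the radial coordinate $g_{tt}g_{rr}=-1$ used in [11,12]. Formula (11) is not invariant under nonlinear changes of that coordinate, and (12) omits separations beyond the stable branch. A vanishing $\Gamma$ therefore marks where this prescription stops giving a contribution. It does not imply a stable state, since complex saddles [17] and worldsheet instantons [18] are not included.

The logarithms in (15) and (19) become numerically dominant only far into the asymptotic regimes. We have not established the behavior of the width between those regimes, beyond the velocity bound and positivity at rest.
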